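\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\parindent 0mm
\setlength{\parskip}{\baselineskip}

\begin{center}
\Large \textbf{Lower bounds on the light quark masses in QCD\\ from sum rules at complex momenta}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}

\noindent
Finite energy sum rules for the light quark masses need a model of the pseudoscalar resonances, and they use QCD up to the time-like axis. Integration kernels weaken both assumptions but remove neither. Here a family of kernels is constructed which removes both, at the price of a one-sided result. The kernels are non-negative, and they call for the second derivative of the correlator at only one real and one complex space-like momentum. The resulting inequality is exact and contains the QCD errors explicitly, and a criterion is proved for it to be the best possible. At five loops, allowing for direct instantons, central values of the input give $m_u+m_d>6.6$ MeV and $m_s>90$ MeV at a scale of 2 GeV. The corresponding earlier bounds are 5.7 MeV and 84 MeV. With all estimated errors added linearly against the bounds, $m_u+m_d>6.1$ MeV and $m_s>82$ MeV.

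\section{Introduction}
The correlator of two axial-vector current divergences is proportional to the square of a sum of light quark masses. Its pion or kaon pole is well measured, but the rest of its spectral function is not. In the finite energy sum rule (FESR) analysis reviewed by Dominguez \cite{CAD}, this unknown part is suppressed by a kernel vanishing at the first two radial excitations \cite{DNRS}. The results were $m_{ud}\equiv(m_u+m_d)/2=4.1\pm0.2$ MeV and $m_s=102\pm8$ MeV, in the $\overline{MS}$ scheme at 2 GeV. They were later revised to $3.9\pm0.3$ MeV \cite{DMS} and $94\pm9$ MeV \cite{BDS}. All these values rest on a Breit-Wigner model and on quark-hadron duality, as do those from Laplace sum rules \cite{CK,SN}. Lattice QCD now gives $m_{ud}=3.427(51)$ MeV and $m_s=93.5(6)$ MeV \cite{FLAG}.

Without a model, positivity of the spectral function still implies lower bounds \cite{BNRY,LRT,YND,STEELE,SN}. The ``linear'' and ``quadratic'' bounds discussed by Lellouch, de Rafael and Taron \cite{LRT} were evaluated at five loops by Baikov, Chetyrkin and K\"uhn \cite{BCK}. The linear bound at $Q=1.4$ GeV is $m_s+m_u>76$ MeV. The quadratic bound at $Q=2$ GeV is either 103 MeV or 77 MeV, depending on whether it is re-expanded in $\alpha_s$. The first of these two values is excluded by the lattice.

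Closest to the present work is that of Maltman and Kambor \cite{MK}, who used a FESR with a non-negative polynomial kernel at four loops. They found $m_u+m_d>6.6$ MeV and $m_s>93$ MeV, which fall to 5.7 MeV and 84 MeV once direct instantons are included. These bounds assume duality on a full circle, and no errors have been subtracted from them. Bounds which need further hadronic input, such as form factors, are reviewed in \cite{MK} and will not be considered.

In this paper I show that the resonances can be quenched by a non-negative kernel without approaching the time-like axis, and without the higher derivatives that enter the quadratic bound. Complex momenta and complex Borel masses have been used before \cite{PQW,ARAKI}. Bounding a spectral weight with a non-negative combination of kernels is the classical Markov method \cite{KREIN}, recently applied numerically to lattice correlators and to glueball sum rules \cite{CONVEX}. What is new, to my knowledge, is the closed form family of kernels of Section 3, the proof of its positivity and optimality, and the mass bounds that follow. These bounds are not a two-sided determination, and they do not compete with the precision of the lattice.

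\section{QCD sum rules}
The correlator is
\begin{equation}
\psi_5(q^2)=i\int d^4x\;e^{iqx}\,\langle0|T(\partial^\mu A_\mu(x)\,\partial^\nu A^\dagger_\nu(0))|0\rangle\;,
\end{equation}
where $\partial^\mu A_\mu=(m_i+m_j)\,\bar q_j\,i\gamma_5\,q_i$. In what follows $m$ stands for $m_i+m_j$ at 2 GeV, and $Q^2=-q^2$. The second derivative of $\psi_5$ obeys an unsubtracted dispersion relation, which I write as
\begin{equation}
X(Q^2)\equiv\frac{Q^6\,\psi_5''}{2m^2}=\frac{Z}{(1+M_P^2/Q^2)^3}+\int_{s_{th}}^\infty ds\;\frac{\rho(s)}{(1+s/Q^2)^3}\;.
\label{DR}
\end{equation}
Here $Z=2f_P^2M_P^4/m^2$ is the weight of the pole, with $P=\pi$ or $K$, and $\rho=\mbox{Im}\,\psi_5/(\pi m^2)$. Equation (\ref{DR}) holds for all complex $Q^2$ off the negative real axis. The only property of the resonances and the continuum to be used is $\rho(s)\geq0$.

Let $s_0$ be a scale at which QCD can be applied, and set $t=s/s_0$ and $t_P=M_P^2/s_0$. Dropping the integral in Eq.(\ref{DR}) at $Q^2=s_0$ gives the linear bound. Its kernel, $(1+t)^{-3}$, falls slowly, so that much spectral weight is thrown away. The quadratic bound corresponds to the kernel $(1-t/c)^2/(1+t)^5$, optimized over $c$. It involves two derivatives of $X$, whose errors are not limited by the error of $X(s_0)$. The FESR kernel of \cite{CAD,DNRS} is $(1-s/M_1^2)(1-s/M_2^2)\,\theta(s_0-s)$. It is negative between the two resonances, so it gives no inequality, and its sharp cutoff requires QCD on the whole circle $|s|=s_0$.

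\section{Sum rules at complex momenta}
I keep only two points of that circle,
\begin{equation}
X_0=X(s_0)\;,\qquad X_1=X(\omega s_0)\;,\qquad\omega=e^{i\theta}\;,\qquad0<\theta\leq\pi/2\;.
\end{equation}
For any $c>0$ define the weights
\begin{equation}
w_0=\frac{(1+c)^4\cos(\theta/2)}{N}\;,\qquad w_1=-\,\frac{e^{i\theta/2}\,(1+c\,\bar\omega)^4}{N}\;,
\label{W}
\end{equation}
where the real constant $N$ is fixed by $w_0+\mbox{Re}\,w_1=1$. Equation (\ref{DR}) then gives the exact sum rule
\begin{equation}
I[X]\equiv w_0X_0+\mbox{Re}\,(w_1X_1)=Z\,\Delta(t_P)+\int_{s_{th}}^\infty ds\;\rho(s)\,\Delta(s/s_0)\;,
\label{SR}
\end{equation}
with the kernel
\begin{equation}
\Delta(t)=\frac{w_0}{(1+t)^3}+\mbox{Re}\,\frac{w_1}{(1+t\,\bar\omega)^3}\;,\qquad\Delta(0)=1\;.
\end{equation}
{\it This kernel has a double zero at $t=c$, and it is strictly positive at every other $t\geq0$.}

To prove this, introduce
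\begin{equation}
K(t)=\left(\frac{1+t}{1+t\,\bar\omega}\right)^3,\qquad
g(t)=(1+c)^4\cos\frac{\theta}{2}-\mbox{Re}\left[e^{i\theta/2}(1+c\,\bar\omega)^4K(t)\right],
\end{equation}
so that $g(t)=N(1+t)^3\Delta(t)$ and $N=g(0)$. Since $\mbox{Re}\,[e^{i\theta/2}(1+c\bar\omega)]=(1+c)\cos(\theta/2)$, one has $g(c)=0$.

Let $\chi(t)=\arg(1+t\omega)$. It has a positive derivative, and it goes from $0$ to $\theta$ as $t$ goes from $0$ to $\infty$. From $K'(t)=3(1-\bar\omega)(1+t)^2/(1+t\bar\omega)^4$ and $e^{i\theta/2}(1-\bar\omega)=2i\sin(\theta/2)$ it follows that
\begin{equation}
g'(t)=6\sin\frac{\theta}{2}\;(1+t)^2\left|\frac{1+c\,\omega}{1+t\,\omega}\right|^4\sin\big[4\chi(t)-4\chi(c)\big]\;.
\label{GP}
\end{equation}
Hence $g'(c)=0$ and $g''(c)>0$. The argument of the last sine is monotonic in $t$, and its modulus is less than $4\theta\leq2\pi$. Moving away from $c$ in either direction, $g$ therefore first increases, and can turn around at most once. It is then enough to check that $g$ is positive at both ends.

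With $K(0)=1$ and $K(\infty)=\omega^3$, the binomial theorem gives
\begin{equation}
g(0)=\sum_{k=0}^4\binom4k\,h_k\,c^{\,k}\;,\qquad g(\infty)=\sum_{k=0}^4\binom4k\,h_k\,c^{\,4-k}\;,
\end{equation}
where
\begin{equation}
h_k=\cos\frac\theta2-\cos\frac{(2k-1)\theta}{2}=2\,\sin\frac{k\theta}{2}\,\sin\frac{(k-1)\theta}{2}\;.
\end{equation}
For $0<\theta\leq\pi/2$ all five $h_k$ are non-negative, and $h_2>0$. This completes the proof, and it also shows that $N>0$ and $w_0>0$.

Suppose now that QCD provides approximations $\widehat X_0$ and $\widehat X_1$, with $|X_0-\widehat X_0|\leq\epsilon_0$ and $|X_1-\widehat X_1|\leq\epsilon_1$. The integral in Eq.(\ref{SR}) is non-negative, so that for $c\neq t_P$
\begin{equation}
\frac{2f_P^2M_P^4}{m^2}\;\leq\;B(c)\equiv\frac{I[\widehat X]+w_0\,\epsilon_0+|w_1|\,\epsilon_1}{\Delta(t_P)}\;.
\label{BOUND}
\end{equation}
This is the master inequality. It holds whatever the couplings, widths, inelasticity, background and interference in the resonance sector may be.

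The inequality is optimal in the following sense. {\it Suppose that $B(c)$ is stationary at some $c\geq s_{th}/s_0$, and that it is at least as strong there as the linear bound, i.e. $B(c)\leq(\widehat X_0+\epsilon_0)(1+t_P)^3$. Then a non-negative spectral function with $Z=B(c)$ reproduces $\widehat X_0$ and $\widehat X_1$ within their errors.} No better bound can then follow from this information.

For the proof, put $u=w_1/|w_1|$ and
\begin{equation}
\lambda=\widehat X_0+\epsilon_0-\frac{Z}{(1+t_P)^3}\;,\qquad
v=\widehat X_1-\frac{Z}{(1+t_P\,\bar\omega)^3}-\lambda\,K(c)\;.
\end{equation}
The condition $g(c)=0$ means $w_0=-\mbox{Re}\,[w_1K(c)]$. The equation $Z=B(c)$ is therefore the same as $\mbox{Re}\,(uv)=-\epsilon_1$. Differentiating this identity with respect to $c$, at a point where $B'(c)=0$, gives
\begin{equation}
\mbox{Re}\,(u'v)-\lambda\;\mbox{Re}\,[u\,K'(c)]=0\;.
\end{equation}
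The second term vanishes because $g'(c)=0$. By Eq.(\ref{W}), $u'=-4i\chi'(c)\,u$, so that $\mbox{Im}\,(uv)=0$ and $|v|=\epsilon_1$. By hypothesis $\lambda\geq0$. Inserting $\rho(s)=\lambda(1+c)^3\,\delta(s-cs_0)$ in Eq.(\ref{DR}) gives $X_0=\widehat X_0+\epsilon_0$ and $X_1=\widehat X_1-v$, as required.

A common error $\epsilon$ at the two points enters Eq.(\ref{BOUND}) multiplied by $A=w_0+|w_1|$. No sum rule with $\Delta(0)=1$ can have a factor smaller than one, because a massless pole of weight $\epsilon$ shifts both $X$ and the sum rule by $\epsilon$. For $\theta\to0$ one has $\chi(t)\simeq\theta\,t/(1+t)$, and integration of Eq.(\ref{GP}) gives
\begin{equation}
\Delta(t)\to\frac{(1-t/c)^2}{(1+t)^5}\;,\qquad A\simeq\frac{(1+c)^2}{3c^2\theta^2}\;.
\end{equation}
The quadratic bound of \cite{LRT} is thus the limit of this family in which the error factor diverges.

In the sequel I take $\theta=\pi/3$, which keeps QCD $120^\circ$ away from the time-like axis. For both channels I use the round value $c=3$, rather than the exact optimum. Then
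\begin{equation}
w_0=\frac{16}{27}\;,\qquad w_1=\frac{11}{27}+\frac{73\,i}{216\sqrt3}\;,\qquad|w_1|=0.4517\;,\qquad A=1.044\;,
\label{W3}
\end{equation}
and the kernel takes the manifestly non-negative form
\begin{equation}
\Delta(t)=\frac{(3-t)^2\,(48+181\,t+306\,t^2+237\,t^3+80\,t^4)}{432\,(1+t)^3\,(1+t+t^2)^3}\;.
\label{K3}
\end{equation}
For $s_0=2\;\mbox{GeV}^2$ it equals 0.06 at the $\pi(1300)$, 0.03 at the $K(1460)$, and 0.005 at the $\pi(1800)$. This quenching is obtained with an error factor only 4.4\% above the minimum.

\section{The light pseudoscalar correlator}
In perturbative QCD (PQCD) with three flavours, to five loops \cite{BCK,CK},
\begin{eqnarray}
X|_{PQCD}&=&\frac{3}{16\pi^2}\;Q^4\,r\,D\;,\nonumber\\[.2cm]
D&=&1+\frac{11}{3}\,a+14.1793\,a^2+77.368\,a^3+511.83\,a^4\;,
\end{eqnarray}
where $a=\alpha_s(Q^2)/\pi$ and $r=\overline m^{\,2}(Q^2)/\overline m^{\,2}(4\,\mbox{GeV}^2)$. The running follows from $da/d\ln Q^2=-\sum\beta_na^{n+2}$ and $d\ln\overline m/d\ln Q^2=-\sum\gamma_na^{n+1}$, with \cite{RG}
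\begin{eqnarray}
\beta_n&=&9/4,\;\;4,\;\;10.0599,\;\;47.228,\;\;127.32\;,\nonumber\\
\gamma_n&=&1,\;\;3.79167,\;\;12.4202,\;\;44.263,\;\;198.91\;.\nonumber
\end{eqnarray}
Integrating term by term one finds, up to constants,
\begin{eqnarray}
\frac94\ln Q^2&=&\frac1a+\frac{16}{9}\ln a+1.3106\,a+5.356\,a^2-1.88\,a^3\;,\label{RUNA}\\[.2cm]
\ln\overline m&=&\frac49\ln a+0.89506\,a+0.9709\,a^2+0.963\,a^3+7.66\,a^4\;.\label{RUNM}
\end{eqnarray}
I take $a=0.1000\pm0.0025$ at $M_\tau^2=3.157\;\mbox{GeV}^2$, i.e. $\alpha_s(M_\tau^2)=0.314\pm0.008$, which corresponds to $\alpha_s(M_Z^2)\simeq0.118\pm0.001$. This gives $a(4\,\mbox{GeV}^2)=0.093805$.

No contour integration is needed. Table 1 lists the values at the two points, which can be checked by substitution in Eqs.(\ref{RUNA})-(\ref{RUNM}). The reference radius is $s_0=2\;\mbox{GeV}^2$, essentially that of the linear bound in \cite{LRT,BCK,MK}. A second radius shows the dependence on this choice.

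\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{|l|c|c|c|c|}
\hline
 &\multicolumn{2}{c|}{$s_0=2\;\mbox{GeV}^2$}&\multicolumn{2}{c|}{$s_0=2.5\;\mbox{GeV}^2$}\\
$Q^2$&$s_0$&$\omega s_0$&$s_0$&$\omega s_0$\\
\hline
$a$&0.11512&$0.10113-0.03449\,i$&0.10711&$0.09613-0.03007\,i$\\
$r$&1.2607&$1.0594-0.4125\,i$&1.1601&$1.0074-0.3536\,i$\\
$D$&1.8180&$1.5679-0.3686\,i$&1.7179&$1.5377-0.3040\,i$\\
$X|_{PQCD}$&0.17417&$0.01093+0.13872\,i$&0.23663&$0.00181+0.19870\,i$\\
$\epsilon$&0.0086&0.0058&0.0093&0.0067\\
$X|_{INST}$&0.0202&$0.0366+0.0078\,i$&0.0200&$0.0399-0.0026\,i$\\
\hline
\end{tabular}
\caption{QCD input for $\omega=e^{i\pi/3}$. The last three rows are in $\mbox{GeV}^4$. Here $\epsilon$ is the modulus of the five-loop term, and the instanton term is that of the pion channel.}
\end{center}
\end{table}

At $s_0=2\;\mbox{GeV}^2$ the weights of Eq.(\ref{W3}) give, order by order,
\begin{equation}
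I[X|_{PQCD}]=(34.8+19.9+11.0+8.1+6.8)\times10^{-3}\;\mbox{GeV}^4\;.
\end{equation}
The convergence is slow, as usual in this channel. The pattern, $1+0.57+0.32+0.23+0.20$, is similar to the $1+0.55+0.28+0.19$ of the FESR bound of \cite{MK}. Following \cite{CAD}, the unknown higher orders are taken to be as large as the five-loop term. Here they are also given the least favourable phase at each point, through $\epsilon_0$ and $\epsilon_1$ in Eq.(\ref{BOUND}). Differentiation of the above formulas gives $\partial I/\partial a(M_\tau^2)=2.0$ and $2.1\;\mbox{GeV}^4$ at the two radii, and I round the resulting error up to $0.006\;\mbox{GeV}^4$.

The power corrections are given in Eqs.(7) and (11)-(15) of \cite{CK}. For $\langle\bar ss\rangle=\langle\bar uu\rangle=-\Sigma$, the part common to both channels is
\begin{equation}
X|_{COND}=r\left[\frac{\Omega}{8}\left(1+\frac{121}{18}\,a\right)+\frac{112\,\pi}{9}\,\frac{O_6}{Q^2}\right].
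\end{equation}
Here $\Omega\simeq\langle aG^2\rangle(1+16a/9)$ is the invariant gluon condensate, and $O_6$ is $\alpha_s\langle\bar qq\rangle^2$ multiplied by the factor which measures the violation of vacuum saturation. The compilation in \cite{SN} gives $\Omega=0.026\pm0.010\;\mbox{GeV}^4$ and $O_6=(5.8\pm1.8)\times10^{-4}\;\mbox{GeV}^6$. Both are larger than the values used in \cite{CK}, which weakens the bounds. From Table 1, for $s_0=2\;(2.5)\;\mbox{GeV}^2$,
\begin{eqnarray}
&I[r]=1.259\;(1.167)\;,\qquad I[ra]=0.1391\;(0.1213)\;,&\nonumber\\[.1cm]
&I[r/Q^2]=0.518\;(0.389)\;\mbox{GeV}^{-2}\;.&
\end{eqnarray}
Terms proportional to $m_{u,d}$ or to $m_s^4$ are negligible. In the kaon channel there remains
\begin{equation}
X|_{s}=r\,m_s\Sigma\left(\frac12+\frac{37}{9}\,a+\frac{3M_0^2}{2Q^2}\right)-\frac{3}{8\pi^2}\,r^2m_s^2\,Q^2\left(1+\frac{28}{3}\,a+88.0\,a^2\right),
\end{equation}
where $M_0^2=0.8\;\mbox{GeV}^2$ parametrizes the mixed condensate, and $\Sigma=0.022\;\mbox{GeV}^3$. At $s_0=2\;\mbox{GeV}^2$ this contributes $0.040\,m_s-0.35\,m_s^2$ to $I$, in GeV units. Its maximum over all $m_s$ is about $0.001\;\mbox{GeV}^4$, and it is smaller at the larger radius. I use this maximum, so that no value of $m_s$ is assumed. An error of $0.002\;\mbox{GeV}^4$ covers $M_0^2\leq1\;\mbox{GeV}^2$, $\Sigma\leq0.025\;\mbox{GeV}^3$ and $\langle\bar ss\rangle/\langle\bar uu\rangle\leq1.1$. The smaller values usually adopted for this ratio would strengthen the bound.

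Direct instantons are estimated in the instanton liquid model, in the form used in \cite{MK}. Their spectral density is $-(3\eta/4\pi)\,s\,J_1(\rho_I\sqrt s)\,Y_1(\rho_I\sqrt s)$, with $1/\rho_I=0.6$ GeV, and $\eta=1$ for the pion and $0.6$ for the kaon. This is the spectral density of the function $(3\eta/2\pi^2)\,Q^2K_1^2(\rho_IQ)$. Differentiating twice, with $K_0'=-K_1$ and $(xK_1)'=-xK_0$, gives
\begin{equation}
X|_{INST}=r(1\,\mbox{GeV}^2)\;\frac{3\eta}{8\pi^2}\;\rho_I^2\,Q^6\left[K_0^2(\rho_IQ)+K_1^2(\rho_IQ)\right].
\end{equation}
The factor $r(1\,\mbox{GeV}^2)=1.80$ appears because the model refers to a scale of 1 GeV. To the accuracy needed, $K_0^2(x)+K_1^2(x)=(\pi/x)\,e^{-2x}\,[1+1/(4x)+1/(32x^2)]$. All contributions are collected in Table 2.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
&$s_0=2\;\mbox{GeV}^2$&$s_0=2.5\;\mbox{GeV}^2$\\
\hline
PQCD (errors: truncation, $\alpha_s$)&$80.6\pm7.7\pm6.0$&$102.2\pm8.5\pm6.0$\\
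Gluon condensate&$7.1\pm2.7$&$6.4\pm2.5$\\
Four-quark condensate&$11.8\pm3.6$&$8.8\pm2.7$\\
Strange quark terms ($K$ only)&$1.0\pm2.0$&$1.0\pm2.0$\\
Instantons, $\pi$ ($K$)&25.4 (15.2)&28.6 (17.2)\\
\hline
Total, $\pi$&$124.9\pm20.0$&$146.0\pm19.7$\\
Total, $K$&$115.7\pm22.0$&$135.6\pm21.7$\\
\hline
\end{tabular}
\caption{Contributions to $I$ in units of $10^{-3}\;\mbox{GeV}^4$. Errors are added linearly.}
\end{center}
\end{table}

\section{Results}
The hadronic input is $f_\pi=92.1$ MeV and $f_K=110.1$ MeV, together with the meson masses without their electromagnetic parts, $M_\pi=135.0$ MeV and $M_K=491.5$ MeV. For $s_0=2\;(2.5)\;\mbox{GeV}^2$, Eq.(\ref{K3}) gives $\Delta(t_\pi)=0.9739\;(0.9791)$ and $\Delta(t_K)=0.6962\;(0.7500)$. The bounds become
\begin{eqnarray}
(m_u+m_d)^2&\geq&5.488\;(5.517)\times10^{-6}\;\mbox{GeV}^6\,/\,I\;,\nonumber\\[.1cm]
(m_s+m_u)^2&\geq&0.985\;(1.061)\times10^{-3}\;\mbox{GeV}^6\,/\,I\;,
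\label{NUM}
\end{eqnarray}
and their values are shown in Table 3.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
$s_0\;(\mbox{GeV}^2)$&Instantons&$m_u+m_d$&$m_s+m_u$\\
\hline
2&included&6.63 [6.15]&92.3 [84.6]\\
2&omitted&7.43 [6.78]&99.0 [89.7]\\
2.5&included&6.15 [5.77]&88.5 [82.1]\\
2.5&omitted&6.86 [6.34]&94.7 [87.0]\\
\hline
\end{tabular}
\caption{Lower bounds in MeV for central input and, in brackets, with every error in Table 2 acting against the bound.}
\end{center}
\end{table}

The gain due to the kernel alone is seen by evaluating the linear bound with the same input and radius. At $s_0=2\;\mbox{GeV}^2$, with instantons, $\widehat X_0=0.216\;\mbox{GeV}^4$ for the pion and $0.209\;\mbox{GeV}^4$ for the kaon. The linear bounds are then 5.04 MeV and 69.4 MeV. The complex point raises both by more than 30\%.

The comparison with \cite{MK} must be made at central input. With instantons, and using $m_u/m_s=0.023$ \cite{FLAG}, the bound on $m_u+m_d$ rises from 5.7 to 6.6 MeV, and that on $m_s$ from 84 to 90 MeV. At the larger radius the values are 6.1 MeV and 86 MeV. The analysis of \cite{MK} used a full circle of radius $4\;\mbox{GeV}^2$, one loop fewer, and larger values of $\alpha_s$ and $f_K$. I have not re-evaluated it, nor the Laplace bounds of \cite{STEELE,SN}, with the present input. Without instantons the central entries at $s_0=2\;\mbox{GeV}^2$ exceed the lattice values by 8\% and 4\%, while those in brackets do not. This shows that a central value should not be quoted as a limit before its errors are subtracted.

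No upper bound follows from the same information. By Eq.(\ref{DR}), the value $Z=0$ is allowed whenever $X_1/X_0$ is a convex combination of values of $K(t)$ above threshold. At $s_0=2\;\mbox{GeV}^2$ this ratio is $0.06+0.80\,i$ in PQCD, and close to $0.2+0.6\,i$ in either channel once all corrections are included. These points lie inside the triangle with vertices $K(0.3)=1.05+0.83\,i$, $K(1)=1.54\,i$ and $K(\infty)=-1$, and $t=0.3$ is above both the $3\pi$ and the $K\pi\pi$ thresholds.

For the final result I take $s_0=2\;\mbox{GeV}^2$, include the instantons, add all errors linearly, and allow a further 0.5\% for $f_PM_P^2$. This gives
\begin{eqnarray}
(m_u+m_d)(2\;\mbox{GeV})&>&6.1\;\mbox{MeV}\;,\nonumber\\[.2cm]
(m_s+m_u)(2\;\mbox{GeV})&>&84\;\mbox{MeV}\;,\nonumber\\[.2cm]
m_s(2\;\mbox{GeV})&>&82\;\mbox{MeV}\;,\nonumber
\end{eqnarray}
where only the last line uses a quark mass ratio. These limits reach 88--90\% of the lattice values, with no resonance model and no use of QCD near the time-like axis.

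Equation (\ref{BOUND}) is exact, but the errors assigned to QCD at the two points are estimates, as in any sum rule, and the instanton term comes from a model. Any other assignment can be inserted directly in Eq.(\ref{NUM}). For instance, re-expanding $1/D$ in powers of $a$, as done in \cite{BCK}, changes $D$ at the two points by 1.6 and 1.1 times the modulus of the five-loop term. Doubling $\epsilon_0$ and $\epsilon_1$ covers this, and lowers the first two limits by 0.16 MeV and 2.3 MeV. Further progress depends on a better knowledge of the correlator at space-like momenta, above all of its six-loop term and of direct instantons.

\end{document}
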